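\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\title{Definable coordinates on higher rank arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

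\maketitle

\begin{abstract}
Avni and Meiri proved that a centerless higher rank congruence group is bi-interpretable with the ring $\Z$ if it is non-uniform, or if it is of orthogonal type in at least 9 variables. We give a short proof of their theorem. In both cases we interpret a number field in the group and define, by a first order formula, coordinates on the group with values in this field. The proof needs no information about normal subgroups, finite quotients, or products of conjugacy classes.
\end{abstract}

\section{Introduction}\label{sec:intro}

Avni and Meiri \cite{AM} showed that many higher rank arithmetic groups have, in a precise sense, the same definable sets as the ring of integers. The purpose of this paper is to prove their theorem by a direct argument, most of which is linear algebra. We consider the following groups.

\begin{setting}\label{set:main}
Let $S$ be a finite set of places of a number field $K$ that includes the archimedean places. Let $G$ be a connected, simply connected, absolutely almost simple $K$-group with $\sum_{v\in S}\rank_{K_v}G\ge 2$. Assume that either
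\begin{enumerate}
\item $G$ is isotropic over $K$ (the non-uniform case), or
\item $G=\Spin_q$ for a non-degenerate quadratic form $q$ on $K^n$, where $n\ge 9$ and $q$ has Witt index at least $2$ over $K_w$ for some $w\in S$.
\end{enumerate}
Let $\Gamma\subseteq G(K)$ be an $S$-arithmetic subgroup with trivial center.
\end{setting}

\begin{theorem}[Avni--Meiri]\label{thm:main}
Every group $\Gamma$ as in Setting \ref{set:main} is bi-interpretable with the ring $\Z$.
\end{theorem}

The theorem is stated in \cite{AM} for congruence subgroups, a restriction that we will not need. As explained there, it implies that the theory of $\Gamma$ is undecidable, that finitely generated subgroups of $\Gamma$ are definable and, by a result of Khelif \cite{Kh}, that one sentence distinguishes $\Gamma$ from all other finitely generated groups.

The proof in \cite{AM} recovers $\Gamma$ from its finite quotients. It first shows that congruence subgroups are uniformly definable, using strong approximation, uniform bounds for products of conjugacy classes, and an effective form of Kneser's work on the congruence subgroup problem. It then interprets $\Z$ with the help of a finiteness theorem of Noskov. The bi-interpretation is completed by Margulis's Normal Subgroup Theorem and the product theorem for finite simple groups of Lie type.

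We use none of these results. We prove the following statement directly, and Theorem \ref{thm:main} follows from it by classical theorems of G\"odel and Julia Robinson.

\begin{theorem}\label{thm:coord}
Under Setting \ref{set:main}, there are a number field $E$ interpreted in $\Gamma$, an integer $k$, and a definable injective map $\Gamma\to E^k$.
\end{theorem}

In the non-uniform case, let $P=LU$ be a maximal parabolic $K$-subgroup. The rank assumption makes $\Gamma\cap L$ infinite, and the action of this group on $U/[U,U]$ gives the field. One non-constant function on the big Bruhat cell turns out to be definable, and finitely many of its translates separate the elements of $\Gamma$.

In the orthogonal case, we use the elements of $\Gamma$ that rotate a plane and fix its orthogonal complement. Commutation of two rotations detects that their planes are orthogonal, and their product detects that the planes meet. From these relations we recover the projective space $\PP(K^n)$ with its $\Gamma$-action, and hence the field and the coordinates.

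Sections \ref{sec:logic} and \ref{sec:arith} list the classical results that we rely on. Theorem \ref{thm:coord} is proved in \S\ref{sec:coord}, and Theorem \ref{thm:main} is deduced from it in \S\ref{sec:bi}.

\begin{remark}
Several of our ingredients come from earlier work. As in \cite{AM}, our first definable sets are centralizers: the center of a unipotent radical, and the stabilizer of a subspace. Combining the big cell with the infinite group $\Gamma\cap L$ is an idea of Raghunathan \cite{Rag}, which is also used in \cite{AM}. Defining multiplication through the congruence $(s^m-1)/(s-1)\equiv m \pmod{s-1}$ is a familiar device; compare \cite{Den}, and see \cite{Nos,Kh,KMS} for interpretations of arithmetic in solvable groups. The use of plane rotations to recover a projective space goes back to O'Meara's work on automorphisms of orthogonal groups \cite{OM}.

Direct interpretations by means of root subgroups are known for Chevalley groups of rank at least two \cite{SM,ST,BG}, and Voronetsky \cite{Vor} interprets the base ring in isotropic groups of relative rank at least two. These results do not apply to the groups of $K$-rank zero or one in Setting \ref{set:main}. Further uniform orthogonal examples are obtained in \cite{AM2} from bounds on conjugacy width.
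\end{remark}

\section{Model theory}\label{sec:logic}

Our terminology agrees with \cite[\S2]{AM}.

\begin{enumerate}
\item \emph{Definable} means definable with parameters. An \emph{imaginary} is the quotient of a definable set by a definable equivalence relation.
\item A collection of sets is \emph{uniformly definable} if it consists of the fibers of one definable relation over a definable set of parameters. We regard such a collection as an imaginary, by identifying parameters that have the same fiber.
\item An \emph{interpretation} of a structure $M_2$ in a structure $M_1$ is a bijection from an imaginary of $M_1$ onto $M_2$ under which the operations and relations of $M_2$ become definable. We usually identify $M_2$ with this imaginary.
\item An interpretation of a structure in itself is \emph{trivial} if its bijection is definable. A \emph{bi-interpretation} is a pair of interpretations, one in each direction, whose two compositions are trivial.
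\end{enumerate}

In a linear group, the centralizer of an arbitrary subset is definable, since it is the centralizer of a finite subset with the same linear span.

\begin{theorem}[Robinson \cite{Rob}]\label{thm:Rob}
$\Z$ is a definable subset of every number field.
\end{theorem}

\begin{theorem}[G\"odel]\label{thm:Godel}
Recursively enumerable subsets of $\Z^m$ are definable in $\Z$. Every interpretation of $\Z$ in itself is trivial.
\end{theorem}

Both assertions come from G\"odel's coding of finite sequences. For the second, the isomorphism from $\Z$ to an interpreted copy is given by a recursion, which the coding turns into a formula; see also \cite[\S2]{AKNS}.

Finally, we need the coordinatization of projective space. The classical constructions of sums, products and coordinates \cite[Chapters VI and VII]{VY} use a fixed frame and a bounded number of joins and intersections, so they give the following.

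\begin{theorem}[von Staudt]\label{thm:Staudt}
Let $n\ge3$. The set $\PP(K^n)$ with its collinearity relation interprets the field $K$, in such a way that the homogeneous coordinates of a point, scaled so that the first non-zero one is $1$, are definable functions of the point.
\end{theorem}

\section{Arithmetic groups}\label{sec:arith}

We use only the following basic properties of $S$-arithmetic groups. They can be found in \cite{PR}, mainly in Chapters 4 and 5.

\begin{theorem}\label{thm:arith}
Let $H$ be a connected linear algebraic $K$-group, and let $\Delta\subseteq H(K)$ be an $S$-arithmetic subgroup.
\begin{enumerate}
\item\label{it:comm} The intersection of $\Delta$ with a $K$-subgroup, and the image of $\Delta$ under a $K$-isogeny, are $S$-arithmetic. The group $H(K)$ commensurates $\Delta$.
\item\label{it:dense} $H(K)$ is Zariski dense in $H$. If $H$ is unipotent, then so is $\Delta$.
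\item\label{it:lattice} If $H$ is reductive and has no non-trivial $K$-characters, then $\Delta$ is a lattice in $\prod_{v\in S}H(K_v)$. In particular, $\Delta$ is then infinite if and only if $H$ is $K_v$-isotropic for some $v\in S$.
\item\label{it:fg} If $H$ is semisimple, then $\Delta$ is finitely generated.
\end{enumerate}
\end{theorem}

In Setting \ref{set:main} we have $\Gamma\cap Z(G)=1$. Hence $\Gamma$ maps isomorphically onto an $S$-arithmetic subgroup of the adjoint group of $G$ and, in the orthogonal case, of $\SO_q$.

\section{Definability of coordinates}\label{sec:coord}

This section contains the proof of Theorem \ref{thm:coord}. Its two subsections are independent of each other.

\subsection{Proof of Theorem \ref{thm:coord} for non-uniform $\Gamma$}\label{sec:iso}

\begin{setting}\label{set:iso}
Let $G$ be isotropic over $K$, and replace it by its adjoint group. Let $P$ be a maximal proper parabolic $K$-subgroup, with Levi decomposition $P=LU$ over $K$, and let $P^-=LU^-$ be the opposite parabolic. Put $V=U/[U,U]$. This is a vector space defined over $K$, on which $P$ acts linearly by conjugation. Let $1=Z_0\subsetneq Z_1\subsetneq\dots\subsetneq Z_\ell=U$ be the upper central series of $U$.
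\end{setting}

The first lemma is standard Lie theory.

\begin{lemma}\label{lem:Lie}
Under Setting \ref{set:iso}, the groups $U$ and $U^-$ generate $G$, the kernel of the action of $P$ on $V$ is $U$, and $[U,U]=Z_{\ell-1}$.
\end{lemma}

\begin{proof}
We work over $\overline K$, with a maximal torus in $L$ and a Borel subgroup in $P$. Grade $\fg=\Lie G$ by giving degree $0$ to the simple roots of $L$ and degree $1$ to the other simple roots. Then $\fg_0=\Lie L$, the algebra $\fu=\Lie U=\fg_1\oplus\dots\oplus\fg_\ell$ is generated by $\fg_1\cong V$, and $\Lie U^-$ is generated by $\fg_{-1}$. The subalgebra generated by $\fg_{\pm1}$ is therefore an ideal, so it equals $\fg$. This proves the first claim.

An element of $L$ that acts trivially on $\fg_1$ acts trivially on its dual $\fg_{-1}$, and hence on $\fg$. Since $G$ is adjoint, the second claim follows.

The centralizer of $\fu$ in $\fg$ is an $L$-module, and each of its highest weight vectors is a highest weight vector of $\fg$. It is therefore irreducible, so it equals $\fg_\ell$. Thus $[x,\fg_1]\neq0$ for all non-zero $x\in\fg_i$ with $i<\ell$. By iteration, an element of $\fu$ with a non-zero component in $\fg_1$ has a non-zero $(\ell-1)$-fold bracket with elements of $\fg_1$. Hence $\Lie Z_{\ell-1}=\bigoplus_{i\ge2}\fg_i=[\fu,\fu]$.
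\end{proof}

In particular, $\Gamma$ is Zariski dense in $G$, by Theorem \ref{thm:arith}(\ref{it:dense}).

\begin{lemma}\label{lem:def}
Under Setting \ref{set:iso}, the intersections of $\Gamma$ with $P$, $P^-$, $L$, $U$ and $[U,U]$ are definable.
\end{lemma}

\begin{proof}
Choose finitely many $u_i\in\Gamma\cap U$ whose images span $V$. They generate a Zariski dense subgroup of $U$. The group $\Cent_G(U)$ lies in $N_G(U)=P$ and acts trivially on $V$, so it equals $Z(U)$. Thus $\Gamma\cap Z(U)$ is the centralizer of the $u_i$ in $\Gamma$. It is Zariski dense in $Z(U)$, so its normalizer in $\Gamma$ is $\Gamma\cap N_G(Z(U))$. By the maximality of $P$, this is $\Gamma\cap P$. The same argument applies to $P^-$, and $L=P\cap P^-$.

By density and induction on $j$, an element $u\in U$ lies in $Z_j$ if and only if all the iterated commutators $[u,u_{i_1},\dots,u_{i_j}]$ are trivial. By Lemma \ref{lem:Lie}, an element $p\in P$ lies in $U$ if and only if $[p,u_i]\in Z_{\ell-1}$ for all $i$. Hence
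\[
\Gamma\cap U=\{p\in\Gamma\cap P\mid [p,u_{i_1},\dots,u_{i_\ell}]=1\text{ for all }i_1,\dots,i_\ell\}
\]
is definable, and so is its subgroup $\Gamma\cap Z_{\ell-1}=\Gamma\cap[U,U]$.
\end{proof}

The rank assumption enters only through the next lemma.

\begin{lemma}\label{lem:t}
Under Setting \ref{set:iso}, some $t\in\Gamma\cap L$ has an eigenvalue $\mu$ on $V$ that is not a root of unity.
\end{lemma}

\begin{proof}
We first check that $\Gamma\cap L$ is infinite. If $|S|\ge2$, this holds because $L$ contains a non-trivial $K$-split torus and there are infinitely many $S$-units. If $S=\{v\}$, let $L_1$ be the identity component of the common kernel of the $K$-characters of $L$. It has no non-trivial $K$-characters and, since $P$ is maximal, $\rank_{K_v}L_1=\rank_{K_v}G-1\ge1$. So Theorem \ref{thm:arith}(\ref{it:lattice}) applies.

Let $H\ne1$ be the identity component of the Zariski closure of $\Gamma\cap L$. Since $L(K)$ commensurates $\Gamma\cap L$, the group $H$ is normal in $L$. It is therefore reductive and contains a non-trivial torus. Suppose that all eigenvalues of elements of $\Gamma\cap L$ on $V$ are roots of unity. They have bounded degree over $\Q$, so their orders divide a fixed $m\ge1$. Then $h^m$ is unipotent on $V$ for every $h\in H$, so the torus acts trivially on $V$. This contradicts Lemma \ref{lem:Lie}.
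\end{proof}

We now construct the field. Let $T$ be the center of $\Cent_{\Gamma\cap L}(t)$. It is a definable abelian group containing $t$, and its image in $\End_K V(K)$ spans a finite dimensional commutative $\Q$-algebra $\mathcal A$. A common eigenvector of $T$ in the $\mu$-eigenspace of $t$ gives a homomorphism $\chi$ from $\mathcal A$ onto a number field $E$, with $\chi(t)=\mu$.

Every maximal ideal of an Artinian ring has a non-zero annihilator, so there is a non-zero $\theta\in\mathcal A$ with $(\ker\chi)\theta=0$. After scaling, $\theta$ is an integer combination of elements of $T$. Then $\theta V(K)$ is a vector space over $E$, on which each $s\in T$ acts as the scalar $\chi(s)$. Writing $\bar u$ for the image of $u\in U$ in $V$, put
\[
\varphi(u)=\theta\bar u,\qquad M=\varphi(\Gamma\cap U),\qquad X=\Q M.
\]
The group $M$ is non-zero and $T$-invariant, so $X$ is a non-zero $E$-subspace of $\theta V(K)$. By Lemma \ref{lem:def}, the $T$-module $(\Gamma\cap U)/(\Gamma\cap[U,U])$ is interpreted in $\Gamma$, and $\theta$ is a definable endomorphism of it. Thus $M$ is an imaginary, and its addition, its $T$-action and the map $\varphi:\Gamma\cap U\to M$ are definable.

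\begin{proposition}\label{prop:field}
The field $E$ and the $E$-vector space $X$ are interpreted in $\Gamma$, in such a way that the inclusion $M\to X$ and the action of $T$ on $X$ are definable.
\end{proposition}

\begin{proof}
Fix a non-zero $e\in M$. For $a,b,c\in M$, let $\Phi(a,b,c)$ be the following first order statement: for every $s\in T$ with $se\ne e$, there is $s'\in T$ such that
\begin{equation}\label{eq:Phi}
(s'-1)e\equiv(s-1)a\quad\text{and}\quad(s'-1)b\equiv(s-1)c\pmod{(s-1)^2M}.
\end{equation}
Taking $s'=s^m$ shows that $\Phi(me,b,mb)$ holds for all $m\in\Z$ and $b\in M$. In the other direction, we claim that
\begin{equation}\label{eq:tensor}
\Phi(a,b,c)\quad\Longrightarrow\quad a\otimes b=e\otimes c\ \text{ in }X\otimes_EX.
\end{equation}
Fix an $E$-basis of $X$. Only finitely many primes occur in the denominators of the matrix entries of $\Gamma$, and $\varphi$ is a polynomial map. So there is an integer $d\geq1$ such that the coordinates of all elements of $M$ lie in $B=\mathcal O_E[1/d]$, and $\mu\in B^\times$. Apply \eqref{eq:Phi} to $s=t^m$, where $m\geq 1$, and put $\delta=\mu^m-1$ and $\kappa=(\chi(s')-1)/\delta$. There are $y,z\in M$ with $a=\kappa e+\delta y$ and $c=\kappa b+\delta z$, so
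\[
a\otimes b-e\otimes c=\delta\,(y\otimes b-e\otimes z).
\]
Thus the coordinates of the left side lie in $(\mu^m-1)B$ for every $m\geq1$. Each non-zero ideal of $B$ has finite index, and so contains some $\mu^m-1$. These ideals intersect in $0$, which proves \eqref{eq:tensor}.

Consider the definable set of those $a\in M$ such that, for every $b\in M$, there is $c\in M$ with $\Phi(a,b,c)$. By \eqref{eq:tensor} with $b=e$, this set has the form $Re$, where $\Z\subseteq R\subseteq E$. We identify it with $R$. For $r\in R$ and $b\in M$, the only $c$ with $\Phi(re,b,c)$ is $rb$, again by \eqref{eq:tensor}. Hence $RM\subseteq M$, and the multiplication $R\times M\to M$ is definable.

The elements of $X$ are the fractions $b/r$ with $b\in M$ and $0\ne r\in R$. Clearing denominators shows that equality and addition of fractions are definable, and so are the actions of $R$ and $T$ on them. Finally, fix $s_1,\dots,s_j\in T$ whose images under $\chi$ span $E$ over $\Q$. The scalar multiplications of $X$ by elements of $E$ are exactly the maps
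\[
r_0^{-1}(r_1s_1+\dots+r_js_j),\qquad r_0,\dots,r_j\in R,\quad r_0\ne0.
\]
They form a uniformly definable collection which, under addition and composition, is the field $E$.
\end{proof}

Let $\Omega=UP^-$ be the big cell. It is Zariski open in $G$, and multiplication $U\times P^-\to\Omega$ is an isomorphism of $K$-varieties. Define a morphism
\[
f:\Omega\to V,\qquad f(up)=\varphi(u)\qquad(u\in U,\ p\in P^-).
\]
It is not constant, since $\theta\neq0$.

\begin{lemma}\label{lem:f}
There is a definable map $\tilde f:\Gamma\to X$ that agrees with $f$ on $\Gamma\cap\Omega$.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$ and $x\in X$, let $\Psi(\gamma,x)$ say that there are $s\in T$ and $y\in\Gamma\cap U$ such that
\[
\chi(s)\ne1,\qquad\gamma^{-1}ys\gamma\in P^-,\qquad(1-s)x=\varphi(y).
\]
This relation is definable. Let $\tilde f(\gamma)$ be the unique $x$ satisfying $\Psi(\gamma,x)$ if there is exactly one, and $0$ otherwise.

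Suppose that $\gamma=up$, with $u\in U(K)$ and $p\in P^-(K)$. For $s\in T$ and $y\in U$,
\[
\gamma^{-1}ys\gamma\in P^-\iff u^{-1}y\,(sus^{-1})\in P^-\cap U=1\iff y=usu^{-1}s^{-1},
\]
and in this case $\varphi(y)=(1-\chi(s))\varphi(u)$. So $\Psi(\gamma,x)$ implies $x=f(\gamma)$. Conversely, since $u$ commensurates $\Gamma$, some positive power $s$ of $t$ satisfies $usu^{-1}\in\Gamma$. Then $y=usu^{-1}s^{-1}$ lies in $\Gamma\cap U$, so $f(\gamma)=\varphi(y)/(1-\chi(s))$ lies in $X$ and satisfies $\Psi(\gamma,f(\gamma))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coord} for non-uniform $\Gamma$]
Consider the following Zariski open condition on $(\alpha,\beta,g,h)\in G^4$:
\begin{equation}\label{eq:sep}
\alpha g\beta\in\Omega,\qquad\alpha h\beta\in\Omega,\qquad f(\alpha g\beta)\ne f(\alpha h\beta).
\end{equation}
Let $g\ne h$. If \eqref{eq:sep} failed for all $\alpha,\beta\in G(\overline K)$, then the rational map $f$ would be invariant under right translation by every conjugate of $g^{-1}h$. These conjugates generate the simple group $G(\overline K)$, so $f$ would be constant. Hence \eqref{eq:sep} holds for some $\alpha,\beta$ and, by density, for some $\alpha,\beta\in\Gamma$.

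As $(\alpha,\beta)$ runs over $\Gamma^2$, the open subsets of $G\times G$ defined by \eqref{eq:sep} therefore cover the complement of the diagonal. Since $G\times G$ is Noetherian, finitely many pairs $(\alpha_i,\beta_i)$ suffice. The map $\gamma\mapsto(\tilde f(\alpha_i\gamma\beta_i))_i$ is then a definable injection of $\Gamma$ into a power of $X$. A choice of basis identifies $X$ definably with a power of $E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coord} for $G=\Spin_q$}

If $q$ is isotropic over $K$, then \S\ref{sec:iso} applies. So we may work in the following setting.

\begin{setting}\label{set:spin}
In case 2 of Setting \ref{set:main}, assume that $q$ is anisotropic over $K$, and identify $\Gamma$ with its image in $\SO_q(K)$. Let $\Gamma_0$ be a normal subgroup of finite index $N$ in $\Gamma$ such that no root of unity other than $1$ is an eigenvalue of an element of $\Gamma_0$. Put
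\[
\Sigma=\{\gamma^N\mid\gamma\in\Gamma\}\smallsetminus\{1\}.
\]
For $g\in\Gamma$ and a subspace $F\subseteq K^n$, put
\[
\supp g=(g-1)K^n,\qquad\Sigma(F)=\{g\in\Sigma\mid\supp g\subseteq F\}.
\]
\end{setting}

For $\Gamma_0$ one can take the kernel of reduction modulo a prime of large residue characteristic, since only finitely many roots of unity have degree at most $n$ over $K$. The set $\Sigma$ is definable, invariant under conjugation, and contained in $\Gamma_0$. If $1\ne g\in\Gamma_0$, then $1+g+\dots+g^{N-1}$ is invertible, so $g^N$ is an element of $\Sigma$ with the same support as $g$.

Let $(\cdot,\cdot)$ be the symmetric bilinear form with $(x,x)=q(x)$. Every subspace of $K^n$ is non-degenerate. The support of $g$ is the orthogonal complement of its fixed space, so $\Sigma(F)=\Sigma\cap\SO(F)$, where $\SO(F)$ acts trivially on $F^\perp$. An eigenvector in $K^n$ of an isometry has eigenvalue $\pm1$. Consequently,
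\begin{equation}\label{eq:eigen}
\text{an element of $\Sigma$ fixes each of its eigenvectors in $K^n$.}
\end{equation}

A \emph{plane} is a two-dimensional subspace of $K^n$. A subspace $F$ is \emph{$v$-isotropic} if $F_v=F\otimes_KK_v$ contains a non-zero isotropic vector. In that case $\dim F\ge2$, and $F_v$ is spanned by isotropic vectors. Since the Witt index over $K_w$ is at least $2$, every hyperplane is $w$-isotropic. By Witt cancellation, so is the orthogonal complement of every $w$-isotropic plane.

\begin{lemma}\label{lem:sub}
Under Setting \ref{set:spin}, let $v\in S$ and let $F$ be a $v$-isotropic subspace.
\begin{enumerate}
\item\label{it:span} For every non-zero $x\in F$, the $v$-isotropic planes of $F$ through $x$ span $F$.
\item\label{it:rot} If $F$ is a plane, then some element of $\Sigma(F)$ has an eigenvalue $\mu\in K_v$ with $|\mu|_v>1$. Its support is $F$.
\item\label{it:cent} If $\dim F\ge3$, then the centralizer of $\Sigma(F)$ in $\Sigma$ is $\Sigma(F^\perp)$. In particular, $\Sigma(F)$ is not commutative.
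\item\label{it:sum} Every subspace $F'\supseteq F$ has the form $\gamma_1F+\dots+\gamma_nF$ with $\gamma_i\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:span}) The set of $y\in F_v$ for which $(x,y)^2-q(x)q(y)$ is a non-zero square in $K_v$ is open. It is non-empty, because it contains every isotropic vector that is not orthogonal to $x$. As $F$ is dense in $F_v$, the vectors of $F$ in this set span $F$. Each of them spans a $v$-isotropic plane with $x$.

(\ref{it:rot}) The torus $\SO(F)$ is anisotropic over $K$, and its group of $K_v$-points is $K_v^\times$. By Theorem \ref{thm:arith}(\ref{it:lattice}), $\Gamma_0\cap\SO(F)$ is a lattice in the abelian group $\prod_{v'\in S}\SO(F)(K_{v'})$, and hence is cocompact. So $|\cdot|_v$ is non-trivial on its projection to $K_v^\times$. Now take an $N$th power. The eigenvalues on $F_v$ are $\mu^{\pm1}$, so the support is $F$.

(\ref{it:cent}) Elements with orthogonal supports commute. Conversely, if $g\in\Sigma$ centralizes $\Sigma(F)$, then by (\ref{it:rot}) it preserves every $v$-isotropic plane of $F$. By (\ref{it:span}), every line of $F$ is the intersection of two such planes. So $g$ fixes $F$ pointwise, by \eqref{eq:eigen}. The last claim holds because $\Sigma(F)$ is non-empty and disjoint from $\Sigma(F^\perp)$.

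(\ref{it:sum}) Let $0\ne x\in F'\cap F^\perp$. By (\ref{it:span}) and (\ref{it:rot}), some $r\in\Sigma(F+Kx)$ has $x$ in its support, so $rx\neq x$. If $rF=F$, then $x$ is an eigenvector of $r$, contrary to \eqref{eq:eigen}. Hence $F+rF=F+Kx$. Let $x$ run over a basis of $F'\cap F^\perp$, and repeat summands if necessary.
\end{proof}

If $\Sigma(F)\ne\emptyset$, then $\Gamma\cap\SO(F)$ is infinite, so $F$ is $v$-isotropic for some $v\in S$. By Lemma \ref{lem:sub}(\ref{it:cent}), one of the following then holds.
\begin{enumerate}
\item[(a)] $\Sigma(F)$ is commutative, $F$ is a plane, and every element of $\Sigma(F)$ has support $F$.
\item[(b)] $\Sigma(F)$ is not commutative, and its centralizer in $\Sigma$ is $\Sigma(F^\perp)$.
\end{enumerate}
Case (b) lets us pass definably from a subspace to those orthogonal to it. The next lemma bounds the number of such steps that we need.

\begin{lemma}\label{lem:chain}
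Under Setting \ref{set:spin}, any two $w$-isotropic planes $W_1,W_5$ can be joined by $w$-isotropic planes $W_2,W_3,W_4$ so that $W_i\perp W_{i+1}$ for $1\le i\le4$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sub}(\ref{it:span}), it is enough to find a $w$-isotropic plane $W_3$ such that $(W_1+W_3)^\perp$ and $(W_3+W_5)^\perp$ are $w$-isotropic. These spaces have dimension at least $n-4\ge5$. If $w$ is not real, every form in five variables over $K_w$ is isotropic, so any $W_3$ will do.

Let $w$ be real. After changing the sign of $q$ if necessary, $K_w^n$ has a positive definite subspace of dimension $5$. A subspace of codimension at most $4$ is then $w$-isotropic as soon as it contains a negative vector. Choose a negative vector $a\in W_1^\perp\smallsetminus W_5$. Some isotropic $y\in(W_5^\perp)_w$ satisfies $(a,y)\ne0$. Since $y$ is a limit of negative vectors of $W_5^\perp$, there is a negative $b\in W_5^\perp$ with $(a,b)^2>q(a)q(b)$. The plane $Ka+Kb$ is $w$-isotropic, so its orthogonal complement contains a $w$-isotropic plane $W_3$. Now $a\in(W_1+W_3)^\perp$ and $b\in(W_3+W_5)^\perp$.
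\end{proof}

\begin{proposition}\label{prop:planes}
Under Setting \ref{set:spin}, there is a $\Gamma$-invariant set $\cW$ of planes, containing all the $w$-isotropic ones, such that the sets $\Sigma(W)$, $W\in\cW$, are non-empty and uniformly definable.
\end{proposition}

\begin{proof}
Call a set $\cF$ of subspaces definable if $\{\Sigma(F)\mid F\in\cF\}$ is uniformly definable. Put
\[
\cF^+=\{(\gamma_1F+\dots+\gamma_nF)^\perp\mid\gamma_i\in\Gamma,\ F\in\cF,\ \Sigma(F)\text{ is not commutative}\}.
\]
This set is $\Gamma$-invariant. It is definable whenever $\cF$ is, because (b) gives
\[
\Sigma\big((\gamma_1F+\dots+\gamma_nF)^\perp\big)=\bigcap_i\gamma_i\Cent_\Sigma(\Sigma(F))\gamma_i^{-1}.
\]
If $F\in\cF$ is $w$-isotropic and three-dimensional, then $\cF^+$ contains every subspace orthogonal to $F$, by parts (\ref{it:cent}) and (\ref{it:sum}) of Lemma \ref{lem:sub}.

Fix a $w$-isotropic plane $W_1$ and a three-dimensional $w$-isotropic subspace $F_0\subseteq W_1^\perp$. The set $\Sigma(F_0)=\Cent_\Sigma(\Sigma(F_0^\perp))$ is definable. Hence so are $\cF_0=\{F_0\}$ and each of the sets $\cF_{i+1}=\cF_i^+$. Given a $w$-isotropic plane $W_5$, take $W_2,W_3,W_4$ as in Lemma \ref{lem:chain}. Since $n-5\geq3$, we can successively choose three-dimensional subspaces $F_1,\dots,F_4$ with
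\[
W_i\subseteq F_i\subseteq(F_{i-1}+W_{i+1})^\perp.
\]
By induction $F_i\in\cF_i$, and so $W_5\in\cF_5$. In view of (a), we can take $\cW$ to be the set of $F\in\cF_5$ for which $\Sigma(F)$ is non-empty and commutative.
\end{proof}

Since $\Sigma(W)$ determines $W$, we regard $\cW$ as an imaginary. The action of $\Gamma$ on it is definable, because $\Sigma(\gamma W)=\gamma\Sigma(W)\gamma^{-1}$. For $W,W'\in\cW$, write $W\sim W'$ if there are $r\in\Sigma(W)$, $r'\in\Sigma(W')$ and $W''\in\cW$ such that $(rr')^N\in\Sigma(W'')$. This relation is definable.

\begin{lemma}\label{lem:rel}
Let $W,W'\in\cW$.
\begin{enumerate}
\item\label{it:perp} $W\perp W'$ if and only if $W\ne W'$ and $\Sigma(W)$ commutes with $\Sigma(W')$.
\item\label{it:sound} If $W\sim W'$, then $W\cap W'\ne0$.
\item\label{it:complete} If $W\cap W'\ne0$ and $W$ is $w$-isotropic, then $W\sim W'$.
\end{enumerate}
\end{lemma}

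\begin{proof}
Let $r\in\Sigma(W)$ and $r'\in\Sigma(W')$. We first note that
\begin{equation}\label{eq:inv}
r'W=W\quad\Longrightarrow\quad W=W'\ \text{ or }\ W\perp W'.
\end{equation}
Indeed, $(r'-1)W$ is then an $r'$-invariant subspace of $W\cap W'$. By \eqref{eq:eigen} it is not a line, so it is $W'$ or $0$.

(\ref{it:perp}) Elements with orthogonal supports commute. If $r$ and $r'$ commute, then $r'W=W$ and \eqref{eq:inv} applies.

(\ref{it:sound}) Suppose that $W\cap W'=0$. If $rr'x=x$, then $r'x-x=r^{-1}x-x$ lies in $W\cap W'$, so both $r$ and $r'$ fix $x$. Hence $rr'$, and with it $(rr')^N$, has the four-dimensional support $W+W'$.

(\ref{it:complete}) If $W=W'$, take $r'=r$. Otherwise $F=W+W'$ has dimension $3$. Choose $r$ as in Lemma \ref{lem:sub}(\ref{it:rot}), so that $W_w$ has a basis of isotropic vectors $e_\pm$ with $(e_+,e_-)=1$ and $re_\pm=\mu^{\pm1}e_\pm$, where $|\mu|_w>1$. Then
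\[
\tr(r^mr')=(r'e_+,e_-)\,\mu^m+O(1)\qquad\text{in $K_w$, as }m\to+\infty.
\]
Suppose that $(r'e_+,e_-)=0$. The non-degenerate space $F_w$ has no totally isotropic plane, so $r'e_+$ is proportional to $e_-$. Then $W\cap r'W$ is $w$-isotropic, which forces $r'W=W$. This contradicts \eqref{eq:inv}.

Thus the trace is unbounded, and for large $m$ the element $g=r^mr'\in\Gamma_0$ lies in no compact subgroup of $\SO_q(K_w)$. So $\supp g$ is $w$-isotropic. Since $g\in\SO(F)$ and $\dim F=3$, the element $g$ fixes a non-zero vector of $F$. Hence $W''=\supp g$ is a $w$-isotropic plane, and $g^N\in\Sigma(W'')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coord} for $G=\Spin_q$]
For a point $x\in\PP(K^n)$, viewed as a line in $K^n$, let $\cW_x=\{W\in\cW\mid x\subseteq W\}$. By Lemma \ref{lem:sub}(\ref{it:span}), the members of $\cW_x$ intersect in $x$, so none of the sets $\cW_x$ is contained in another. We claim that these sets are uniformly definable.

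Call a triple of distinct planes $W_1,W_2,W_3\in\cW$ a \emph{tripod} if $W_i\sim W_j$ for $i<j$, and some member of $\cW$ is orthogonal to $W_1$ and $W_2$ but not to $W_3$. By Lemma \ref{lem:rel}(\ref{it:perp}), the sets
\[
C(W_1,W_2,W_3)=\{W\in\cW\mid W_i\sim W\text{ for }i=1,2,3\},
\]
indexed by the tripods, form a uniformly definable collection $\mathcal C$.

The planes of a tripod meet pairwise, and $W_3\not\subseteq W_1+W_2$. So the line $x=W_3\cap(W_1+W_2)$ lies in all three of them, and they span a four-dimensional space. A plane $W$ that meets all three contains $x$, since otherwise all three would lie in $W+x$. By Lemma \ref{lem:rel},
\[
C(W_1,W_2,W_3)\subseteq\cW_x,\quad\text{with equality if the $W_i$ are $w$-isotropic.}
\]
Moreover, every $x$ comes from a tripod of $w$-isotropic planes. Indeed, choose a $w$-isotropic plane $W_0\subseteq x^\perp$. Lemma \ref{lem:sub}(\ref{it:span}), applied to $W_0^\perp$ and to $K^n$, gives two $w$-isotropic planes through $x$ that lie in $W_0^\perp$ and a third that does not. Hence the sets $\cW_x$ are exactly the maximal members of $\mathcal C$, which proves the claim.

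It follows that $\PP(K^n)$ is an imaginary, and that the relation $x\subseteq W$ and the action of $\Gamma$ on $\PP(K^n)$ are definable. Orthogonality of points is also definable: $x\perp y$ if and only if there are orthogonal planes $W\in\cW_x$ and $W'\in\cW_y$. To find such planes when $x\perp y$, apply Lemma \ref{lem:sub}(\ref{it:span}) first to $y^\perp$ and then to $W^\perp$. Therefore collinearity is definable, since $z\subseteq x+y$ if and only if every point orthogonal to $x$ and $y$ is orthogonal to $z$.

By Theorem \ref{thm:Staudt}, $\Gamma$ interprets $K$, and there is a definable injection $\PP(K^n)\to K^n$. Let $x_0,\dots,x_n$ be a projective frame. An element of $\Gamma$ that fixes every $x_i$ is a scalar, hence central, hence trivial. So the coordinates of $\gamma x_0,\dots,\gamma x_n$ give a definable injection $\Gamma\to K^{n(n+1)}$.
\end{proof}

\section{Bi-interpretation}\label{sec:bi}

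It remains to pass from coordinates to a bi-interpretation. The argument is a standard one; compare \cite{Kh} and \cite[\S2]{AKNS}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma\to E^k$ be the injection given by Theorem \ref{thm:coord}. By Theorem \ref{thm:Rob}, $\Z$ is definable in $E$, which gives an interpretation $\mathscr R$ of $\Z$ in $\Gamma$. With a $\Q$-basis of $E$ as parameters, an element of $E^k$ is described by a tuple of reduced fractions, and a pairing function codes this tuple by one integer. We obtain an injection $j:\Gamma\to\Z$ that is definable in $\Gamma$ by means of $\mathscr R$.

By Theorem \ref{thm:arith}(\ref{it:fg}), $\Gamma$ is a finitely generated group of matrices over $K$. In terms of a $\Q$-basis of $K$, it is a recursively enumerable set of tuples of integers, with a recursive multiplication. So $\Z$ interprets $\Gamma$, by Theorem \ref{thm:Godel}. Under this interpretation, $j$ becomes a map, definable in $\Z$, from a copy of $\Gamma$ to a copy of $\Z$. By Theorem \ref{thm:Godel} again, the latter copy is definably isomorphic to $\Z$. Hence the set $j(\Gamma)\subseteq\Z$ and the group law that $j$ transports to it are definable in $\Z$. In other words, $j^{-1}:j(\Gamma)\to\Gamma$ is an interpretation $\mathscr J$ of $\Gamma$ in $\Z$.

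One composition of $\mathscr R$ and $\mathscr J$ interprets $\Gamma$ in itself through the definable bijection $j^{-1}$, so it is trivial. The other interprets $\Z$ in itself, so it is trivial by Theorem \ref{thm:Godel}. Thus $(\mathscr R,\mathscr J)$ is a bi-interpretation.
\end{proof}

\end{document}
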